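\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\supp{\textnormal{supp\,}}

\begin{document}

\title{The exact threshold for the break of radial symmetry of power-law interaction energy minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the interaction potential $|\bx|^a/a-|\bx|^b/b$ on $\mathbb{R}^d$ with $b<2$, the uniform distribution on a sphere becomes linearly unstable to the third spherical harmonic when $a$ crosses an explicit algebraic curve $a_*(b,d)>4$. We prove that this curve is the exact threshold for the radial symmetry of global energy minimizers. The sphere is the unique minimizer for $4\le a\le a_*$, and no minimizer is radial for $a>a_*$. This holds in every dimension $d\ge 2$ on an interval $b_d<b<2$, where $b_d\to0$ as $d\to\infty$. In the plane, the minimizers in a region past the threshold have exactly the symmetries of an equilateral triangle. The limiting value $b=0$ is sharp: for $b<0$ and large $d$, the symmetry breaks by a jump while the sphere is still stable to the third harmonic.
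\end{abstract}

\section{Introduction}

This paper concerns the probability measures $\rho$ on $\mathbb{R}^d$, $d\ge2$, which minimize
\begin{equation}\label{E}
E[\rho]=\frac12\iint W(\bx-\by)\rd\rho(\by)\rd\rho(\bx),\qquad W(\bx)=\frac{|\bx|^a}{a}-\frac{|\bx|^b}{b}\,.
\end{equation}
Here $a>b>-d$, and $|\bx|^0/0$ stands for $\log|\bx|$. Minimizers exist \cite{CCP15,SST15}, and each of them satisfies \cite{BCLR13}
\begin{equation}\label{EL}
W*\rho\le 2E[\rho]\ \text{ on }\supp\rho,\qquad W*\rho\ge 2E[\rho]\ \text{ a.e. in }\mathbb{R}^d\,.
\end{equation}
We call $\rho$ \emph{centered} if its center of mass is $0$. By \emph{the shell} we mean the uniform distribution on a sphere, with the radius that gives the least energy.

Shu \cite{Shu24} asked when a radial potential has no radial minimizer. He constructed such potentials by bounding the energy of radial measures from below and comparing with a simplex. For the standard family \eqref{E}, the sharp form of the question is:
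\begin{quote}
Given $b$ and $d$, at which value of $a$ do the minimizers stop being radially symmetric, and what happens there?
\end{quote}
The following is known.
\begin{itemize}
\item For $2\le a\le4$ and $b<2$, the energy is strictly convex on centered measures, so the minimizer is unique and radial \cite{Lop19,CS23}. Frank and Matzke \cite{FM} determined when it is the shell, and suggested that a similar result might hold outside $2\le a\le4$.
\item For $b=2$, Davies, Lim and McCann \cite{DLM1,DLM2} showed that the minimizer is the shell if $2<a<4$, and is supported on the vertices of a regular simplex if $a>4$. For $b>2$, minimizers have finite support \cite{CFP17}.
\item For fixed $b<0$, Burchard, Choksi and Hess-Childs \cite{BCHC} proved the break of radial symmetry when $d$ and $a$ are large, with no bound on $a$.
\item The linear stability of the shell was analyzed in \cite{KSUB,BKSUB} for $d=2$ and in \cite{BUKB} for general $d$. In the plane, the third Fourier mode becomes unstable along an explicit curve. Weakly nonlinear analysis and simulations indicate a bifurcation to triangular patterns.
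\end{itemize}
We know of no earlier result that locates the transition for global minimizers at any $b<2$. For $a>4$ the energy is not convex, so linear stability does not by itself imply minimality.

To state our results, put $\alpha=a/2$, $\beta=b/2$, and write $[\phi(\gamma)]=\phi(\alpha)-\phi(\beta)$. For $b>3-d$ define
\begin{equation}
\ell(\gamma)=-\frac{\gamma(\gamma-1)(\gamma-2)}{(\gamma+d-1)(\gamma+d)(\gamma+d+1)},\qquad j(\gamma)=\frac{\gamma+d-2}{2\gamma+d-3}\,,
\end{equation}
\begin{equation}\label{Q}
Q(\xi)=\Big[\frac{\ell(\gamma)}{\gamma}\Big]+2\xi\,[\ell(\gamma)]+\xi^2\Big[\gamma\big(1+\ell(\gamma)\big)+j(\gamma)\big(1-\ell(\gamma-1)\big)\Big]\,.
\end{equation}
This is the second variation at the shell along the third harmonic (Lemma \ref{lem_second}). Let $a_*=a_*(b,d)$ be \emph{the smallest $a>4$ at which the discriminant of $Q$ vanishes}. We will see that it exists in the ranges considered below, that $a_*=4+\frac{d+3}{d}(2-b)+o(2-b)$ as $b\to2$, and that $a_*\to6-b$ as $d\to\infty$. For $d=2$ it describes the mode $3$ curve of \cite{KSUB}.

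Let $P_k$ be the Gegenbauer polynomial of degree $k$ for $S^{d-1}$, with $P_k(1)=1$. For a centered $\rho$ supported away from $0$, set
\begin{equation}\label{mkF}
m_k^2=\iint P_k\Big(\frac{\bx\cdot\by}{|\bx||\by|}\Big)\rd\rho\rd\rho,\qquad F(\omega)=\int P_3\Big(\frac{\omega\cdot\by}{|\by|}\Big)\rd\rho(\by)\,.
\end{equation}
Thus $m_k$ is the amplitude of the $k$-th angular mode of $\rho$, and $F$ is a spherical harmonic of degree $3$.

\begin{theorem}\label{thm_main}
There are numbers $b_d\in[0,2)$, $d\ge2$, with $b_d\to0$ as $d\to\infty$, such that the following holds for $b_d<b<2$.
\begin{itemize}
\item[(i)] If $4\le a\le a_*$, the shell is the unique minimizer of $E$, up to translation.
\item[(ii)] If $a>a_*$, no minimizer of $E$ is radially symmetric.
\item[(iii)] As $a\downarrow a_*$, we have $E[\textnormal{shell}]-\min E\asymp(a-a_*)^2$. Every centered minimizer has $m_3\asymp\sqrt{a-a_*}$, and $m_k=O(a-a_*)$ for each $k\ne0,3$.
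\end{itemize}
\end{theorem}

The second result says which symmetries survive the transition.

\begin{theorem}\label{thm_group}
Let $d\ge2$ and $\frac{d+3}{d}<\theta<\frac{2(d+4)}{d}$. Suppose $2-b>0$ is sufficiently small and $a_*<a\le4+\theta(2-b)$. Then $F\ne0$ for every centered minimizer, and two centered minimizers with the same $F$ are equal. Hence an orthogonal map preserves a centered minimizer if and only if it preserves $F$. In particular, for $d=2$ the symmetry group of every minimizer is that of an equilateral triangle.
\end{theorem}

These minimizers have no atoms, by \cite[Theorem 1]{BCLR13}. The third result shows that the linear analysis gives the wrong threshold on the other side of $b=0$.

\begin{theorem}\label{thm_jump}
Fix $b<0$. For all sufficiently large $d$ there is $a_c$, with $4<a_c<a_*$, such that the following holds. For $4\le a<a_c$, the shell is the unique minimizer up to translation. For $a=a_c$, both the shell and a non-radial measure are minimizers. For $a>a_c$, no minimizer is radially symmetric.
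\end{theorem}

The proofs give no numerical value for $b_d$. In a fixed low dimension they therefore cover only some interval of $b$ with right endpoint $2$. The case $b=0$ is left open.

The main work is part (i) of Theorem \ref{thm_main}. At $a=a_*$ the second variation is degenerate, so the energy must be expanded to fourth order. The competitors are arbitrary measures, and the potential is not even $C^2$. We split the potential into an entire part, which is expanded in spherical harmonics, and a singular part, which is positive definite and only needs a lower bound. The sign of the resulting fourth order term separates Theorem \ref{thm_main} from Theorem \ref{thm_jump}.

Section 2 computes the second variation. Section 3 splits the potential and shows that minimizers lie near the sphere. Section 4 treats radial minimizers, and Section 5 proves the fourth order lower bound. The three theorems are proved in Sections 6, 7 and 8.

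\section{Energy near the shell}

From now on $\alpha\ge2$, $\beta<1$ and $b>3-d$. Write
\begin{equation}
\bx=e^u\omega,\quad\by=e^{u'}\omega',\quad t=\omega\cdot\omega',\quad z=\tfrac12|\bx-\by|^2=e^{u+u'}\big(\cosh(u-u')-t\big)\,,
\end{equation}
with $\omega,\omega'\in S^{d-1}$. Norms of functions of $(u,u')$ are taken on $[-1,1]^2$. There we have $c(1-t)\le z\le15$ and $|\nabla_{u,u'}z|^2\le Cz$.

Let $\sigma$ be the uniform probability measure on $S^{d-1}$. Let $\mu_d$ be the law of $t$ under $\sigma\otimes\sigma$, whose density is proportional to $(1-t^2)^{(d-3)/2}$. Put $J_\gamma=\int(1-t)^\gamma\rd\mu_d$. Then $J_1=1$, $J_2=1+\frac1d$ and $J_{\gamma-1}=j(\gamma)J_\gamma$. As $d\to\infty$, $\mu_d$ concentrates at $0$, and $J_\gamma\to1$ locally uniformly in $\gamma\in\mathbb{C}$.

For a function $H$ of $z$, let $\cE_H[\rho]=\iint H(z)\rd\rho\rd\rho$. After a dilation and an increasing affine change of the energy, $E$ becomes $\cE=\cE_h$, where
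\begin{equation}
h(z)=\frac{z^\alpha-1}{\alpha J_\alpha}-\frac{z^\beta-1}{\beta J_\beta}\,,
\end{equation}
and the shell becomes $\sigma$. We write $p(z)=\frac{z^2-1}{2J_2}-(z-1)$ for this function at $(\alpha,\beta)=(2,1)$.

We use standard facts on spherical harmonics \cite{AH12}. Let $N_k$ be the dimension of the space of harmonics of degree $k$. There is a map $\Phi_k:S^{d-1}\to\mathbb{R}^{N_k}$, whose components span this space, with
\[
\Phi_k(\omega)\cdot\Phi_k(\omega')=P_k(t),\qquad\int\Phi_k\otimes\Phi_k\rd\sigma=I/N_k\,.
\]
A product of positive definite kernels is positive definite. Hence any product of the $P_k$ is a convex combination of them \cite{Sch42}. The coefficient of $P_k$ in $t^k$ is $\chi_k=\prod_{i=1}^{k-1}\frac{d-2+i}{d-2+2i}\in[2^{-k},1]$, which tends to $1$ as $d\to\infty$.

The \emph{modes} of $H$ are $H_k(u,u')=N_k\int H(z)P_k(t)\rd\mu_d(t)$. Rodrigues' formula gives
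\begin{equation}\label{rod}
H_k(u,u')=\frac{\chi_k\,e^{k(u+u')}}{k!}\int(-1)^kH^{(k)}(z)\rd\mu_{d+2k}(t)\,.
\end{equation}
This is valid for smooth $H$. For fixed $k$ and large $d$, it is also valid if $H$ and its derivatives have power singularities at $0$. We denote
\begin{equation}
A_k=H_k,\quad B_k=\partial_uH_k,\quad D_k=\partial_u\partial_{u'}H_k,\quad L=\partial_u^2H_0,\qquad\text{all at }u=u'=0\,,
\end{equation}
and, when the denominators are positive,
\begin{equation}\label{kLG}
\kappa=-\frac{B_3}{L+D_3/N_3},\qquad\Lambda=A_3+\frac{\kappa B_3}{N_3},\qquad\Gamma=\frac{L(L+D_0)\kappa^2}{4D_0A_6}\,.
\end{equation}

For $H=h$ these numbers are explicit. Up to second order in $(u,u')$,
\[
z^\gamma=e^{\gamma(u+u')}\Big((1-t)^\gamma+\frac\gamma2(u-u')^2(1-t)^{\gamma-1}\Big)\,.
\]
Also $\int(1-t)^\gamma P_k\rd\mu_d=J_\gamma\,(-\gamma)_k/(\gamma+d-1)_k$, where $(\cdot)_k$ is the rising factorial. Therefore
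\begin{equation}\label{coef}\begin{gathered}
A_k=-N_k\Big[\frac{(1-\gamma)_{k-1}}{(\gamma+d-1)_k}\Big]\ \ (k\ge1),\qquad B_0=0,\qquad B_3=N_3[\ell(\gamma)],\\
L=[\gamma+j(\gamma)],\qquad D_0=[\gamma-j(\gamma)],\qquad D_3=N_3[\gamma\ell(\gamma)-j(\gamma)\ell(\gamma-1)]\,.
\end{gathered}\end{equation}
Thus $N_3Q(\xi)=A_3+2B_3\xi+(N_3L+D_3)\xi^2$. If the last coefficient is positive, then $\Lambda=N_3\min Q$.

\begin{lemma}\label{lem_second}
Let $Y$ be a spherical harmonic of degree $3$ with $\int Y^2\rd\sigma=1$. Let $\rho_\eta$ be the image of $(1+\eta Y)\sigma$ under $\omega\mapsto e^{\eta\xi Y(\omega)}\omega$. For fixed $d$ and $\beta$, locally uniformly in $\alpha$ and $\xi$,
\[
\cE[\rho_\eta]=\cE[\sigma]+Q(\xi)\eta^2+O(\eta^4)\,.
\]
\end{lemma}

\begin{proof}
Let $\|f\|_{C^1(S^{d-1})}\le1$ and $|\lambda|\le1$. Denote by $z_\lambda$ the value of $z$ at $u=\lambda f(\omega)$, $u'=\lambda f(\omega')$. Since $|f(\omega)-f(\omega')|^2\le C\|f\|_{C^1}^2(1-t)$, we have
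\begin{equation}\label{zlam}
z_\lambda\asymp1-t,\qquad|\partial_\lambda^nz_\lambda|\le C_n\|f\|_{C^1}^n(1-t)\,.
\end{equation}
So we may differentiate $\cE[\rho_\eta]$ under the integral any number of times. The reflection $\bx\mapsto-\bx$ shows that it is even in $\eta$. By the Funk--Hecke formula and $B_0=0$, the coefficient of $\eta^2$ is $(A_3+2B_3\xi+D_3\xi^2)/N_3+L\xi^2$.
\end{proof}

We treat the limits $b\to2$ and $d\to\infty$ together, by arguing along sequences of parameters $(d,\alpha,\beta)$. The index of the sequence is suppressed. Put
\[
\epsilon=1-\beta>0\,.
\]
A sequence is of \emph{type I} if $d$ is fixed and $\epsilon\to0$. It is of \emph{type II} if $d\to\infty$ and $\epsilon$ is bounded. A sequence of either type is \emph{critical} if $\alpha-2\le C\epsilon$. Constants $c,C>0$ may depend on the sequence but not on the index, and all assertions are meant for large index. In proving such assertions we may pass to subsequences. We write $\alpha_*=a_*/2$.

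\begin{lemma}\label{lem_coef}
Along a critical sequence, the coefficients of $h$ satisfy:
\begin{itemize}
\item[(a)] $L,D_0,A_2\asymp1$ and $|B_3|+|D_3|\le C\epsilon$.
\item[(b)] $\alpha_*$ exists, $\Lambda$ has the sign of $\alpha_*-\alpha$, and $|\Lambda|\asymp|\alpha_*-\alpha|$. The ratio $(\alpha_*-2)/\epsilon$ tends to $\frac{d+3}d$ in type I, and to $1$ in type II.
\item[(c)] Suppose $\limsup(\alpha-2)/\epsilon$ is less than $\frac{2(d+4)}d$ in type I, or at most $1$ in type II. Then $A_k\ge c_k\epsilon$ for each $k\ge4$.
\item[(d)] If $\Lambda=o(\epsilon)$, then $|\kappa|\asymp\epsilon$. In this case $\Gamma\to0$ in type I, and in type II
\begin{equation}\label{Gamma}
\Gamma=\frac{10\,\epsilon(1+\epsilon)}{\epsilon(1+\epsilon)+18}+o(1)\,.
\end{equation}
\end{itemize}
\end{lemma}

The fraction in \eqref{Gamma} is less than $1$ for $b>0$, and greater than $1$ for $b<0$.

\begin{proof}
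Part (a) follows from \eqref{coef}. Here we use that $N_k\sim d^k/k!$ as $d\to\infty$, and that $\ell(\gamma)$ and $\ell(\gamma-1)$ vanish at $\gamma=1,2$. The pair $(L,D_0)$ tends to $(\frac d{d+1},\frac{d+2}{d+1})$ in type I, and both entries are $\alpha-\beta+o(1)$ in type II.

For (b), let $q(\gamma)=-N_3\ell(\gamma)/\gamma$, so that $A_3=q(\beta)-q(\alpha)$. In type I,
\[
q(\beta)\sim\frac{N_3\,\epsilon}{d(d+1)(d+2)},\qquad q(\alpha)\sim\frac{N_3(\alpha-2)}{(d+1)(d+2)(d+3)}\,.
\]
In type II, $q(\gamma)\sim(\gamma-1)(\gamma-2)/6$. Fix any $T$. Uniformly for $2\le\alpha\le2+T\epsilon$, we have $q'(\alpha)\asymp1$ and
\[
\Lambda-A_3=O(\epsilon^2/N_3)=o(\epsilon),\qquad\partial_\alpha(\Lambda-A_3)=O(\epsilon/N_3)=o(1)\,.
\]
Hence $-\partial_\alpha\Lambda\asymp1$ on this interval. For $T\ge3$, $\Lambda$ has exactly one zero there, located as stated.

For (c), write $A_k=N_k\frac{(\epsilon)_{k-1}}{(\beta+d-1)_k}(1-r_k)$. The prefactor is comparable to $\epsilon$, and
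\[
r_3=\frac{q(\alpha)}{q(\beta)},\qquad r_{k+1}=r_k\cdot\frac{k-\alpha}{k-\beta}\cdot\frac{k+d-1+\beta}{k+d-1+\alpha}\,.
\]
Since $\alpha-\beta\ge1$ and $\alpha+\beta\le3+o(1)$, we get $|r_{k+1}|\le(1-c_k)|r_k|$ for $k\ge3$. In type I, $r_4\sim\frac{d(\alpha-2)}{2(d+4)\epsilon}$. In type II, $0\le r_3\le1+o(1)$. In both cases $\limsup|r_k|<1$ for $k\ge4$.

For (d), note that $B_3=\alpha A_3-(\alpha-\beta)q(\beta)$ and $A_3=o(\epsilon)$. So $|\kappa|\asymp\epsilon$, and $\Gamma=O(\epsilon)$ by (b) and (c). In type II we have $\alpha-2\sim\epsilon$, $L\sim D_0\sim1+2\epsilon$, $\kappa\sim\epsilon(1+\epsilon)/6$, and
\[
720A_6\sim(\epsilon)_5-(-1-\epsilon)_5=\epsilon(1+\epsilon)(1+2\epsilon)(\epsilon^2+\epsilon+18)\,.
\]
This gives \eqref{Gamma}.
\end{proof}

\section{Splitting the potential and locating the minimizers}

In Section 8 we will need a small perturbation of $h$, so we isolate the properties of $h$ that are used. Along a critical sequence, we call $H$ \emph{admissible} if there are a fixed integer $n_0\ge3$ and a fixed $s_0\ge1$ such that:
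\begin{itemize}
\item[{\bf (H1)}] $|(H-p)^{(n)}(z)|\le C_n\epsilon z^{-n-n_0}$ for $0<z\le15$ and all $n\ge0$.
\item[{\bf (H2)}] $(-1)^{n_0}H^{(n_0)}(z)=\int_0^\infty s^{n_0}e^{-sz}\varphi(s)\rd s$, where $\int_0^{s_0}s^{n_0}|\varphi|\rd s\le C\epsilon$ and $\varphi(s)\asymp\epsilon s^{-1-\beta}$ for $s\ge s_0$.
\end{itemize}
The value $H(0)\in\mathbb{R}\cup\{\infty\}$ is understood as a limit.

The function $h$ is admissible for any $n_0\ge\alpha+|\beta|+2$. Property {\bf (H1)} follows from the mean value theorem in the exponents. Property {\bf (H2)} holds with
\begin{equation}\label{phi}
\varphi(s)=\frac{s^{-1-\beta}}{J_\beta\,\Gamma_{\rm E}(1-\beta)}-\frac{s^{-1-\alpha}}{J_\alpha\,\Gamma_{\rm E}(1-\alpha)}\,,
\end{equation}
where $\Gamma_{\rm E}$ is Euler's Gamma function. Indeed, $1/\Gamma_{\rm E}(1-\beta)\asymp\epsilon$ and $|1/\Gamma_{\rm E}(1-\alpha)|\le C(\alpha-2)\le C\epsilon$.

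For admissible $H$ and a fixed $S\ge3s_0$, we split
\begin{equation}
H=G+K,\qquad K(z)=\int_S^\infty e^{-sz}\varphi(s)\rd s\,.
\end{equation}
The kernel $K(\frac12|\bx-\by|^2)$ is a positive mixture of Gaussians, and so is positive definite. Let $w_k=2^{-k}/k!$.

\begin{lemma}\label{lem_split}
\begin{itemize}
\item[(a)] $G$ is entire, and $|(G-p)^{(n)}|\le C^{n+1}\epsilon$ on $[0,15]$ for all $n$. Moreover $\|G_k-p_k\|_{C^4}\le C^{k+1}\epsilon/k!$ for all $k$.
\item[(b)] There is $k_0\ge7$ such that $G_k(0,0)\ge\epsilon w_k$ for $k\ge k_0$. It depends only on the bound for $\epsilon$ and the constants in {\bf (H2)}.
\item[(c)] In type I, $|K^{(n)}(z)|\le C_n\epsilon z^{3/4-n}$ for $n\ge1$. If also $A_k\ge c\epsilon$ for $4\le k<k_0$, then $S$ can be fixed so that $G_k(0,0)\ge c\epsilon w_k$ for all $k\ge4$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n\ge n_0$ we have $(-1)^nG^{(n)}(z)=\int_0^Ss^ne^{-sz}\varphi\rd s$. This is entire, and bounded by $C\epsilon S^n$ for $z\ge0$. The lower derivatives of $G-p$ are $O(\epsilon)$ at $z=1$ by {\bf (H1)} and {\bf (H2)}, and hence on $[0,15]$. With \eqref{rod} this proves (a).

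For $0\le z\le2$, keep only the ranges $s\le s_0$ and $2s_0\le s\le3s_0$ in the integral. This gives $(-1)^kG^{(k)}(z)\ge\epsilon\big(c(2s_0)^k-Cs_0^k\big)\ge\epsilon$ for large $k$. Then (b) follows from \eqref{rod}.

In type I, $\varphi(s)\le C\epsilon s^{-7/4}$ for $s\ge s_0$. This gives the bounds on $K^{(n)}$. It also gives $0\le K\le C\epsilon S^{-3/4}$ with $C$ independent of $S$. Since $G_k(0,0)\ge A_k-N_k\sup K$ and $d$ is fixed, (c) follows.
\end{proof}

In type I, part (c) implies the bound
\begin{equation}\label{K2}
|\nabla_{u,u'}K(z)|+|\nabla^2_{u,u'}K(z)|\le C\epsilon(1-t)^{-1/4}\,,
\end{equation}
whose right side is $\mu_d$-integrable for every $d\ge2$.

Write $\av f=\int f\rd\rho$ and $\|f\|=\av{f^2}^{1/2}$. We call a sequence of probability measures \emph{localized} if $\sup_{\supp\rho}|u|\to0$ and, in type II, also $\iint t^2\rd\rho\rd\rho\to0$.

\begin{lemma}\label{lem_loc}
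Along a critical sequence, centered minimizers of $\cE$ are localized. In type I, each weak limit $\rho_\infty$ is a centered measure on $S^{d-1}$ with covariance $I/d$, and
\begin{equation}\label{pot}
\int p(z)\rd\rho_\infty(\by)=\cE_p[\sigma]+\frac{(|\bx|^2-1)^2}{8J_2}\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{EL},
\begin{equation}\label{EL2}
\int h(z)\rd\rho(\by)\le\cE[\rho]\le\cE[\sigma]\qquad\text{for all }\bx\in\supp\rho\,.
\end{equation}

\emph{Type I.} The functions $h$ are uniformly bounded below, and tend to $\infty$ uniformly as $z\to\infty$. By \eqref{EL2}, a ball of fixed radius about any point of $\supp\rho$ has mass greater than $\frac12$. So the supports are uniformly bounded. Also $h\to p$ locally uniformly on $[0,\infty)$. For centered $\rho$, expanding the square gives
\[
\cE_p[\rho]-\cE_p[\sigma]=\frac{(\av{|\bx|^2}-1)^2}2+\frac{\av{|\bx|^4}-\av{|\bx|^2}^2}{4J_2}+\frac1{2J_2}\Big|\av{\bx\otimes\bx}-\frac{\av{|\bx|^2}}dI\Big|^2\,.
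\]
This identity expresses the description of the minimizers at $(a,b)=(4,2)$ found in \cite{DLM2}. Since $\cE_p[\rho_\infty]\le\cE_p[\sigma]$, all three terms vanish for $\rho_\infty$. Then \eqref{pot} follows by direct computation. Passing to the limit in \eqref{EL2} shows that all limit points of the supports lie on $S^{d-1}$.

\emph{Type II.} The function $h$ first decreases and then increases. Along a subsequence it converges, locally uniformly on $(0,\infty)$, to a function with strict minimum $0$ at $z=1$. Also $\cE[\sigma]\to0$. By \eqref{EL2}, for each $\eta>0$ we get $\rho(\{\by:|z-1|>\eta\})\to0$, uniformly in $\bx\in\supp\rho$. As before the supports are uniformly bounded, so $\int(z-1)^2\rd\rho(\by)\to0$ uniformly. Since $\int z\rd\rho(\by)=\frac12(|\bx|^2+\av{|\bx|^2})$, it follows that $|\bx|\to1$ uniformly on $\supp\rho$. Then $t=1-z+o(1)$, which gives $\iint t^2\rd\rho\rd\rho\to0$.
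\end{proof}

\section{Radial minimizers}

\begin{proposition}\label{prop_rad}
Along a sequence of type I or II, not necessarily critical, a centered radial minimizer can only be $\sigma$. If $\alpha>\alpha_*$, there is no radial minimizer.
\end{proposition}

\begin{proof}
We begin with a convexity property in the variable $|\bx|^2$, of the kind used in \cite{FM}. If $U(\bx)=\psi(|\bx|^2)$ is $C^4$, the divergence theorem gives $\psi'(|\bx|^2)=\frac12\int_0^1(\Delta U)(s\bx)s^{d-1}\rd s$. Applying this twice,
\[
\psi''(|\bx|^2)=\frac14\int_0^1\int_0^1(\Delta^2U)(rs\bx)\,s^{d+1}r^{d-1}\rd r\rd s\,.
\]
For $e>4-d$ we have $\Delta^2(|\bx|^e/e)=(e-2)(e+d-2)(e+d-4)|\bx|^{e-4}$ as distributions. Consider the average of $|\bx-\by|^e/e$ over $\by$ in a centered sphere. For $e\ge4$ it is a strictly convex function of $|\bx|^2$. For $4-d<e<2$ it is a concave function of $|\bx|^2$, as one sees by radial mollification. Both statements are clear for a sphere of radius $0$.

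\emph{Type II.} Let $\rho$ be a centered radial minimizer. Since $b>4-d$, the potential $W*\rho$ is a strictly convex function of $|\bx|^2$ where it is finite. If $\supp\rho$ contained two spheres, then $W*\rho<2E[\rho]$ between them, contrary to \eqref{EL}. So $\rho$ is uniform on one sphere, and optimizing the radius gives $\rho=\sigma$.

By Lemma \ref{lem_second}, it remains to show that $Q$ takes a negative value when $\alpha>\alpha_*$. There are three ranges.
\begin{itemize}
\item For $\alpha\le2+2\epsilon$, this is Lemma \ref{lem_coef}(b).
\item The function $q$ increases on $[2,d]$, since $q'/q\ge\frac2\gamma-\frac3{\gamma+d-1}>0$ on $(2,d]$. For $2+2\epsilon\le\alpha\le d$, this gives $N_3Q(0)\le q(\beta)-q(2+2\epsilon)<0$.
\item For $\alpha\ge d$, write $-\ell(\alpha)=\prod_{i=0}^2\big(1-\frac{d+1}{\alpha+d-1+i}\big)$. This gives $\ell(\alpha)\le-\frac19$ and $\alpha(1+\ell(\alpha))\le3(d+1)$. Hence $Q(\xi)\le Cd^{-3}-\xi/5+4d\xi^2$ for $\xi>0$, and this is negative at $\xi=\frac1{40d}$.
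\end{itemize}

\emph{Type I.} Let $\rho$ be a centered radial minimizer. We first show that the sequence is critical. Following \cite{Shu24}, we compare a lower bound for radial measures with the simplex. Let $\|z\|_\gamma=(\iint z^\gamma\rd\rho\rd\rho)^{1/\gamma}$. Optimizing over dilations shows that $\rho$ minimizes $\|z\|_\alpha/\|z\|_\beta$.

By the convexity above and Jensen's inequality in each variable, $\|z\|_\alpha^\alpha\ge J_\alpha\av{|\bx|^2}^\alpha$. Also $\|z\|_\beta\le\|z\|_1=\av{|\bx|^2}$. So the ratio for $\rho$ is at least $J_\alpha^{1/\alpha}$. For equal masses at the vertices of a regular simplex, the ratio is $J_2^{1/\beta-1/\alpha}$. Therefore
\[
\log J_\alpha-(\alpha-1)\log J_2\le\frac{\alpha\epsilon}\beta\log J_2\,.
\]
The left side is strictly convex in $\alpha$ and vanishes at $\alpha=1,2$. So it is at least $c(\alpha-2)$, and we get $\alpha-2\le C\epsilon$.

Now $\rho$ is localized by Lemma \ref{lem_loc}. By Lemma \ref{lem_split}(a) and \eqref{K2}, the Hessian of $h_0-p_0$ is $O(\epsilon)$. Since $\rho$ is radial and $B_0=0$, Taylor's formula gives
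\[
\cE[\rho]=\iint h_0(u,u')\rd\rho\rd\rho=\cE[\sigma]+(L+o(1))\av{u^2}+D_0\av u^2\,.
\]
Thus $\rho=\sigma$. By Lemmas \ref{lem_second} and \ref{lem_coef}(b), this forces $\alpha\le\alpha_*$.
\end{proof}

\section{A fourth order lower bound}

In this section we fix a critical sequence and localized measures $\rho$. Put
\[
M_k=\av{\Phi_k(\omega)},\qquad m_k=|M_k|,\qquad m=m_3,\qquad F=M_3\cdot\Phi_3\,.
\]
This agrees with \eqref{mkF}. We have $|F|\le m\le1$, $\av F=m^2$ and $\int F^2\rd\sigma=m^2/N_3$. Given a number $\kappa=O(\epsilon)$, we define $v$ and $\cR$ by
\begin{equation}
u=\kappa F(\omega)+v,\qquad\cR=\|v\|^2+\epsilon^2m^4+\epsilon\sum_{k\ne0,3}w_km_k^2\,.
\end{equation}
Note that $\cR=0$ only for $\rho=\sigma$.

\begin{proposition}\label{prop_low}
Let $H$ be admissible, and suppose that its coefficients satisfy
\begin{itemize}
\item[{\bf (H3)}] $B_0=0$, $\ L,D_0,A_2\asymp1$, $\ |B_3|+|D_3|\le C\epsilon$, and $A_k\ge c\epsilon$ for $4\le k<k_0$.
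\end{itemize}
Define $\kappa,\Lambda,\Gamma$ by \eqref{kLG}. If $\rho$ is centered and localized, then
\begin{equation}\label{low1}
\cE_H[\rho]-\cE_H[\sigma]\ge\Lambda m^2-C\epsilon^2m^4+c\cR\,.
\end{equation}
If moreover $|\kappa|\asymp\epsilon$ and $\limsup\Gamma<1$, then
\begin{equation}\label{low2}
\cE_H[\rho]-\cE_H[\sigma]\ge\Lambda m^2+c\cR\,.
\end{equation}
\end{proposition}

The contribution of the modes $0$ and $3$ of a kernel will be
\begin{equation}\label{cQ}
\cQ=A_0+2B_0\av u+D_0\av u^2+L\av{u^2}+A_3m^2+2\Big(B_3+\frac{\kappa D_3}{N_3}\Big)\av{uF}-\frac{\kappa^2D_3}{N_3^2}m^2\,.
\end{equation}
For fixed $\kappa$ and $\rho$, this is linear in the kernel, which we indicate by writing $\cQ(H)$. Let $\Theta=\av{F^2}-m^2/N_3$. Substituting $u=\kappa F+v$ gives
\begin{equation}\label{cQ2}
\cQ=I_0+2\av{vI_1}+D_0\av u^2+L\|v\|^2+\kappa\Big(2B_3+\kappa L+\frac{2\kappa D_3}{N_3}\Big)\Theta\,,
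\end{equation}
where
\[\begin{split}
I_0&=A_0+(A_3+2\kappa B_0)m^2+\Big(2\kappa B_3+\kappa^2L+\frac{\kappa^2D_3}{N_3}\Big)\frac{m^2}{N_3}\,,\\
I_1&=B_0+\Big(B_3+\kappa L+\frac{\kappa D_3}{N_3}\Big)F\,.
\end{split}\]
We also set $X_n=\max\{m_l:1\le l\le n,\ l\ne3\}$. Then $X_n\le1$ and $\epsilon X_n^2\le\cR/w_n$.

We first treat kernels with smooth modes. The next lemma does not require $\rho$ to be centered.

\begin{lemma}\label{lem_modes}
Let $g=\sum_kg_k(u,u')P_k(t)$, where the $g_k$ are symmetric, $\|g_0\|_{C^4}\le C$, and $\|g_k\|_{C^4}\le C^k\epsilon/k!$ for $k\ge1$. Then
\begin{equation}
\iint g\rd\rho\rd\rho=\cQ(g)+\sum_{k\ne0,3}g_k(0,0)m_k^2+o(\cR)\,.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: two estimates uniform in the dimension.} Let $\tau_k=(\iint P_k(t)^2\rd\rho\rd\rho)^{1/2}\le1$. This is the Hilbert--Schmidt norm of the matrix $\av{\Phi_k\otimes\Phi_k}$. Hence
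\begin{equation}\label{tau}
|\av{v\Phi_k}|^2\le\tau_k\|v\|^2,\qquad\|F\|^2\le\tau_3m^2,\qquad m^2\le\tau_3\,.
\end{equation}
In type II, $P_k(t)-t^k\to0$ uniformly, so $\tau_k\to0$ for each $k\ge1$. In both types, therefore, any product of positive powers of $\epsilon$ and $\tau_k$ tends to $0$. In particular, $\epsilon m\to0$ and $\sup_{\supp\rho}|v|\to0$.

Next let $\Phi=\Phi_{k_1}\otimes\dots\otimes\Phi_{k_r}$ and $n=\sum k_i$. Write $\prod P_{k_i}=\sum_{l\le n}\theta_lP_l$ as a convex combination. Then
\begin{equation}\label{prod}
\Big|\av\Phi-\int\Phi\rd\sigma\Big|^2=\iint\prod_iP_{k_i}(t)\rd(\rho-\sigma)\rd(\rho-\sigma)=\sum_{l=1}^n\theta_lm_l^2\le\theta_3m^2+X_n^2\,.
\end{equation}
In type II, $\theta_n=\chi_n/\prod\chi_{k_i}\to1$. So in both types, $\epsilon\theta_l\to0$ for $l<n$.

\emph{Step 2: the negligible quantities.} By \eqref{tau},
\[
\epsilon^4\av{F^4}+\av{v^4}\le\epsilon^4\tau_3m^4+\sup|v|^2\,\|v\|^2=o(\cR)\,.
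\]
Since $\int F^3\rd\sigma=0$, the estimates \eqref{prod} and \eqref{tau} give
\[
\epsilon^3|\av{F^3}|\le\epsilon^3m^3(\sqrt{\theta_3}\,m+X_9)=o(\cR),\qquad\epsilon^2|\av{F^2v}|\le\epsilon^2\sqrt{\tau_3}\,m^2\|v\|=o(\cR)\,.
\]
Also $\av{(\epsilon|F|+|v|)v^2}=o(\cR)$. So every monomial of degree $3$ or $4$ in $\epsilon F$ and $v$ has mean $o(\cR)$. In particular,
\begin{equation}\label{negl}
\av{u^3},\quad\av{u^4},\quad\epsilon\av{u^2F},\quad\epsilon\av{u^3F}\qquad\text{are all }o(\cR)\,.
\end{equation}

For $k\ge1$ let $V_k=\av{u\Phi_k}-\kappa\int F\Phi_k\rd\sigma$. The integral is $M_3/N_3$ if $k=3$, and $0$ otherwise. Apply \eqref{tau}, and \eqref{prod} with $\Phi=\Phi_3\otimes\Phi_k$. This gives
\[
\epsilon|V_k|^2\le C\big(\epsilon\tau_k\|v\|^2+\epsilon^3\theta_3m^4+\epsilon^3m^2X_{k+3}^2\big)\,,
\]
with $C$ independent of $k$. The last term in the bracket is at most $\epsilon^2m^2\cR/w_{k+3}$. Since $X_{k+3}\le1$, it is also at most $\epsilon^{3/2}\cR/\sqrt{w_{k+3}}$. Setting $Z_k^2=|V_k|^2+\av{u^4}$, we obtain
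\begin{equation}\label{Zk}
\epsilon Z_k^2=o(\cR)\ \text{ for each }k,\qquad\epsilon Z_k^2\le Cw_{k+3}^{-1/2}\,\cR\ \text{ uniformly in }k\,.
\end{equation}

\emph{Step 3: Taylor expansion.} Fix $k$. Let $g_{ij}$ be the Taylor coefficients of $g_k$ at $0$, and let $U_i=\av{u^i\Phi_k}$. Then
\[
\iint g_kP_k\rd\rho\rd\rho=\sum_{i+j\le3}g_{ij}\,U_i\cdot U_j+O\big(\|g_k\|_{C^4}\av{u^4}\big)\,.
\]
We have $U_0=M_k$ and $|U_2|,|U_3|\le\av{u^4}^{1/2}$.

For $k=0$, the terms with $i+j\le2$ are the first four terms of \eqref{cQ}. The others are multiples of $\av{u^3}$ and $\av{u^2}\av u$. They are $o(\cR)$ by \eqref{negl}, because $\av u=\kappa m^2+\av v=O(\sqrt{\cR})$.

For $k=3$, we have $g_{ij}=O(\epsilon)$, $U_i\cdot M_3=\av{u^iF}$ and $U_1=\kappa M_3/N_3+V_3$. Hence
\[
|U_1|^2=\frac{2\kappa}{N_3}\av{uF}-\frac{\kappa^2m^2}{N_3^2}+|V_3|^2,\qquad U_2\cdot U_1=\frac\kappa{N_3}\av{u^2F}+U_2\cdot V_3\,.
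\]
By \eqref{negl} and \eqref{Zk}, this mode gives the last three terms of \eqref{cQ}, up to $o(\cR)$.

For $k\ne0,3$, we have $U_1=V_k$. So this mode differs from $g_k(0,0)m_k^2$ by at most $C^k\epsilon(m_kZ_k+Z_k^2)/k!$. By \eqref{Zk}, the error is $o(\cR)$ for each $k$. It is also at most $C^kw_{k+3}^{-3/4}\cR/k!$, and $\sum_kC^kw_{k+3}^{-3/4}/k!<\infty$. Dominated convergence finishes the proof.
\end{proof}

In low dimensions the modes of $K$ are not $C^4$. There we bound $\cE_K$ from below by its tangent at a smooth deformation of the shell.

\begin{lemma}\label{lem_sing}
In type I, $\cE_K[\rho]\ge\cQ(K)-o(\cR)$.
\end{lemma}

\begin{proof}
In this proof $A_k,B_k,D_k,L,I_0,I_1$ refer to $K$. By \eqref{K2}, the coefficients $B_3,D_0,D_3,L$ are $O(\epsilon)$. By \eqref{prod}, $|\Theta|\le m^2X_6$. Since $\epsilon\to0$, formula \eqref{cQ2} gives
\begin{equation}\label{QK}
\cQ(K)=I_0+2\av{vI_1}+o(\cR)\,.
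\end{equation}

Let $Y=N_3F$ and $f=\kappa F$. Since $d$ is fixed, $|Y|\le Cm$ and $\|f\|_{C^1}\le C\epsilon m$. Let $\rho_*$ be the image of the signed measure $(1+Y)\sigma$ under $\omega\mapsto e^{f(\omega)}\omega$. Put
\[
\Psi(u,\omega)=\int K(z)\rd\rho_*(\by),\qquad\psi(\omega)=\Psi(f(\omega),\omega),\qquad\tilde\psi(\omega)=\partial_u\Psi(f(\omega),\omega)\,.
\]
The kernel $K$ is bounded and positive definite, and $|\partial_u^2\Psi|\le C\epsilon$ by \eqref{K2}. Therefore
\begin{equation}\label{tang}\begin{split}
\cE_K[\rho]&\ge2\av\Psi-\cE_K[\rho_*]\\
&\ge\cE_K[\rho_*]+2\Big(\av\psi-\int\psi\,(1+Y)\rd\sigma\Big)+2\av{v\tilde\psi}-C\epsilon\|v\|^2\,.
\end{split}\end{equation}

With $z_\lambda$ as in \eqref{zlam}, we have $\psi(\omega)=\int K(z_1)(1+Y(\omega'))\rd\sigma(\omega')$. By \eqref{zlam} and Lemma \ref{lem_split}(c), $|\partial_\lambda^nK(z_\lambda)|\le C_n\epsilon(\epsilon m)^n$. For $n\le3$, the value of this derivative at $\lambda=0$ is a homogeneous polynomial of degree $n$ in $f(\omega),f(\omega')$. Its coefficients are functions of $t$ bounded by $C(1-t)^{-1/4}$. Expand to third order in $\lambda$, and group the terms by their degree of homogeneity in $F$. The Funk--Hecke formula gives
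\[
\psi=A_0+\psi_1+\psi_2+\psi_3+O(\epsilon^4m^4)\,.
\]
Here $\psi_n$ is a polynomial in $\omega$ of degree at most $3n$ and parity $(-1)^n$, with $|\psi_n|\le C(\epsilon m)^n$. Moreover $\psi_1$ is a harmonic of degree $3$.

The law of $\omega$ under $\rho$ and the measure $(1+Y)\sigma$ have the same modes $0$ and $3$. The latter measure has no other modes. Hence
\[
\Big|\av\psi-\int\psi\,(1+Y)\rd\sigma\Big|\le C(\epsilon^2m^2X_9+\epsilon^4m^4)=o(\cR)\,.
\]
In $\cE_K[\rho_*]=\int\psi\,(1+Y)\rd\sigma$, the terms of degree $1$ and $3$ in $F$ vanish by parity. The terms of degree $0$ and $2$ are computed as in Lemma \ref{lem_second}, and their sum is $I_0$. So
\[
\cE_K[\rho_*]=I_0+O(\epsilon^3m^4)=I_0+o(\cR)\,.
\]

Finally, $\partial_uK(z)=K'(z)\big(z+e^{u+u'}\sinh(u-u')\big)$. Along the same path in $\lambda$, its $n$-th derivative is at most $C_n\epsilon(\epsilon m)^n(1-t)^{-1/4}$. Expanding to first order gives
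\[
\tilde\psi=B_0+B_3F+(L+D_3/N_3)f+O(\epsilon^2m^2)=I_1+O(\epsilon^2m^2)\,.
\]
Thus $\av{v\tilde\psi}=\av{vI_1}+o(\cR)$. Insert these estimates in \eqref{tang}, and compare with \eqref{QK}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_low}]
\emph{Step 1: removing the singularity.} In type I, fix $S$ as in Lemma \ref{lem_split}(c), and let $\tilde g=G$. By Lemma \ref{lem_sing},
\[
\cE_H[\rho]\ge\iint\tilde g\rd\rho\rd\rho+\cQ(K)-o(\cR)\,.
\]

In type II, take $S=3s_0$. Let $\tilde g_k=H_k$ for $k<k_0$, and $\tilde g_k=G_k$ for $k\ge k_0$. We have
\[
e^{-sz}=e^{-s(|\bx|^2+|\by|^2)/2}\sum_n\frac{(s|\bx||\by|)^n}{n!}t^n\,,
\]
and $t^n$ is a convex combination of the $P_k$. So each mode of $e^{-sz}$, multiplied by $P_k(t)$, is a positive definite kernel. Discard the modes $k\ge k_0$ and integrate in $s\ge S$. This gives $\cE_H[\rho]\ge\iint\tilde g\rd\rho\rd\rho$. By {\bf (H1)} and \eqref{rod}, $\|H_k-p_k\|_{C^4}\le C\epsilon$ for $k<k_0$.

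In both types we now have $\|\tilde g_k-p_k\|_{C^4}\le C^{k+1}\epsilon/k!$ for all $k$, and $\tilde g_k(0,0)\ge c\epsilon w_k$ for $k\ge4$.

\emph{Step 2: the modes $1$ and $2$.} We have $p_k=0$ for $k\ge3$, and
\[
p_1P_1=-(\bx\cdot\by)\,p'\Big(\frac{|\bx|^2+|\by|^2}2\Big),\qquad p_2=\frac{\chi_2}{2J_2}e^{2(u+u')}\,.
\]
Since $p'$ is affine and $\rho$ is centered, both $p_1P_1$ and $e^{u+u'}P_1=\bx\cdot\by$ have zero integral against $\rho\otimes\rho$. The integral of $p_2P_2$ is nonnegative. For a large constant $T$, put
\[
g_1=\tilde g_1-p_1+T\epsilon e^{u+u'},\qquad g_2=\tilde g_2-p_2+\min\{1,T\epsilon\}\,p_2\,,
\]
and $g_k=\tilde g_k$ otherwise. Then $\iint\tilde g\rd\rho\rd\rho\ge\iint g\rd\rho\rd\rho$, and $g$ satisfies the hypotheses of Lemma \ref{lem_modes}. Moreover $g_k(0,0)\ge c\epsilon w_k$ for all $k\ne0,3$. For $k=2$ and $T\epsilon>1$, which only occurs in type II, this follows from $g_2(0,0)=A_2$.

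By Lemma \ref{lem_modes} and the linearity of $\cQ$,
\[
\cE_H[\rho]\ge\cQ(H)+\sum_{k\ne0,3}g_k(0,0)m_k^2-o(\cR)\,.
\]

\emph{Step 3: the fourth order term.} For the kernel $H$, the choice of $\kappa$ gives $I_1=0$ and $I_0=\cE_H[\sigma]+\Lambda m^2$. So \eqref{cQ2} becomes
\begin{equation}\label{QH}
\cQ(H)=\cE_H[\sigma]+\Lambda m^2+L\|v\|^2+D_0(\kappa m^2+\av v)^2-L\kappa^2\Theta\,.
\end{equation}
By \eqref{prod}, $|\Theta|\le m^2(m_6+\sqrt{\theta_2+\theta_4}\,X_4)$. The second summand contributes $o(\cR)$ to \eqref{QH}. Hence
\begin{equation}\label{final}
\cE_H[\rho]-\cE_H[\sigma]\ge\Lambda m^2+\Sigma-L\kappa^2m^2m_6-o(\cR)\,,
\end{equation}
where
\[
\Sigma=L\|v\|^2+D_0(\kappa m^2+\av v)^2+\sum_{k\ne0,3}g_k(0,0)m_k^2\,.
\]
Now \eqref{low1} follows from $L\kappa^2m^2m_6\le\frac12g_6(0,0)m_6^2+C\epsilon^3m^4$.

For \eqref{low2}, use $\|v\|^2\ge\av v^2$ and minimize over $\av v$. This gives
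\[
\Sigma\ge\frac{LD_0}{L+D_0}\kappa^2m^4+g_6(0,0)m_6^2\,.
\]
If $|\kappa|\asymp\epsilon$, it follows that $\Sigma\ge c\cR$. It also follows that
\[
L\kappa^2m^2m_6\le\Big(\frac{L(L+D_0)\kappa^2}{4D_0\,g_6(0,0)}\Big)^{1/2}\,\Sigma\,.
\]
The bracket is $O(\epsilon)$ in type I, and equals $\Gamma$ in type II. So \eqref{final} implies \eqref{low2}.
\end{proof}

\section{The exact threshold}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Call a pair $(d,b)$ \emph{good} if $b>3-d$, $a_*$ exists, assertions (i) and (ii) hold, and the following holds as well. There is $c>0$ such that, for $\alpha_*<\alpha<\alpha_*+c$, we have $L+D_3/N_3\ge c$ and $\Lambda\le-c(\alpha-\alpha_*)$, and every centered minimizer is supported in $\{|u|\le1\}$ and satisfies \eqref{low2} with $H=h$ and this $c$.

Consider a sequence of pairs which is either of type I, or of type II with $\liminf b>0$. We claim that its pairs are eventually good. This yields the numbers $b_d$. Indeed, let $b_d$ be the infimum of those $b_0\in[0,2]$ for which all pairs with $b_0<b<2$ are good. Then the claim for type I gives $b_d<2$, and the claim for type II gives $b_d\to0$.

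The existence of $a_*$ is Lemma \ref{lem_coef}(b), and (ii) is Proposition \ref{prop_rad}. For the other properties, choose along the sequence any exponents $2\le\alpha\le\alpha_*+o(\epsilon)$ and any centered minimizers $\rho$. By Lemma \ref{lem_coef}, the sequence is critical and $h$ satisfies {\bf (H3)}. By Lemma \ref{lem_loc}, $\rho$ is localized. After passing to a subsequence, there are two cases.
\begin{itemize}
\item $\Lambda\ge c\epsilon$. Since $\epsilon m^2\to0$, inequality \eqref{low1} gives $\cE[\rho]-\cE[\sigma]\ge c\cR$.
\item $\Lambda=o(\epsilon)$. By Lemma \ref{lem_coef}(d), $|\kappa|\asymp\epsilon$ and $\limsup\Gamma<1$. So \eqref{low2} holds.
\end{itemize}
If $\alpha\le\alpha_*$, then $\Lambda\ge0$, and both cases force $\cR=0$. So $\rho=\sigma$, which proves (i). Suppose the last property in the definition of a good pair failed infinitely often. For the $n$-th pair, take a counterexample with $c=\epsilon/n$. This would contradict Lemma \ref{lem_coef}, Lemma \ref{lem_loc}, or the second case above. The claim follows.

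To prove (iii), fix a good pair and let $\alpha\downarrow\alpha_*$. Then $-\Lambda\asymp\alpha-\alpha_*$. In Lemma \ref{lem_second}, choose $\xi$ to minimize $Q$, and take $\eta^2$ to be a small multiple of $|\Lambda|$. Together with \eqref{low2}, this gives for every centered minimizer
\[
-c\Lambda^2\ge\cE[\rho]-\cE[\sigma]\ge-|\Lambda|m^2+c\cR\,.
\]
Since $\cR\ge\epsilon^2m^4$, we obtain $m^2\asymp|\Lambda|$, $\cR\le C\Lambda^2$ and $\cE[\sigma]-\cE[\rho]\asymp\Lambda^2$.
\end{proof}

\section{The symmetry of the non-radial minimizers}

\begin{proof}[Proof of Theorem \ref{thm_group}]
We first show that $F$, or equivalently $M_3$, determines the minimizer. Suppose not. Then there is a sequence of type I with $\alpha-2\le\theta\epsilon$, together with centered minimizers $\rho_1\ne\rho_2$ having the same $M_3$. By Lemmas \ref{lem_coef}(c) and \ref{lem_split}(c), we can split $h=G+K$ so that $G_k(0,0)\ge0$ for all $k\ge4$.

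Let $\nu$ be the positive multiple of $\rho_1-\rho_2$ with $\cE_K[\nu]=\epsilon$. The Fourier transform of $K(\frac12|\bx|^2)$ is
\[
\int_S^\infty(2\pi/s)^{d/2}e^{-|\xi|^2/(2s)}\varphi(s)\rd s\ge c\epsilon(1+|\xi|)^{-d-2}\,.
\]
So $\nu$ is bounded in the Sobolev space $H^{-(d+2)/2}(\mathbb{R}^d)$. By Lemma \ref{lem_loc}, its support approaches $S^{d-1}$. Passing to a subsequence, we may assume that:
\begin{itemize}
\item $\nu$ converges in $H^{-d-2}$ to a distribution $\nu_\infty$ supported on $S^{d-1}$;
\item $\bar\rho=\frac12(\rho_1+\rho_2)$ converges weakly to a measure $\rho_\infty$ with the properties in Lemma \ref{lem_loc};
\item $(G-p)/\epsilon$ converges in $C^\infty([0,15])$ to a function $V$.
\end{itemize}

Since $\cE[\bar\rho]\ge\cE[\rho_1]=\cE[\rho_2]$, we have $\cE[\nu]\le0$. That is,
\begin{equation}\label{contr}
\epsilon^{-1}\cE_p[\nu]+\cE_V[\nu_\infty]+1\le o(1)\,.
\end{equation}
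The measure $\nu$ annihilates affine functions, so
\[
\cE_p[\nu]=\frac1{4J_2}\Big(\int|\bx|^2\rd\nu\Big)^2+\frac1{2J_2}\Big|\int\bx\otimes\bx\rd\nu\Big|^2\ge0\,.
\]
By \eqref{contr} this tends to $0$. Thus $\nu_\infty$ annihilates all polynomials of degree at most $2$.

Next we show that $\nu_\infty$ involves no normal derivatives. Let $X$ be a smooth vector field. The energy of $\rho_i$ is stationary under the flow of $X$. Subtracting the two resulting identities gives
\begin{equation}\label{vir}
\iint h'(z)\,(\bx-\by)\cdot\big(X(\bx)-X(\by)\big)\rd\nu(\bx)\rd\bar\rho(\by)=0\,.
\end{equation}
Consider the part of the integrand that comes from $h-p$. By Lemma \ref{lem_split}, its $n$-th derivatives in $\bx$ are at most $C_n\epsilon|\bx-\by|^{3/2-n}$ for $|\bx|,|\by|\le2$. Multiply it by a cutoff in $\bx$ equal to $1$ near $S^{d-1}$, and decompose it smoothly into pieces on the annuli $|\bx-\by|\asymp2^{-i}$. The $i$-th piece has norm at most $C\epsilon2^{-i/2}$ in $H^{(d+2)/2}$, uniformly in $\by$. Hence this part contributes $O(\epsilon)$ to \eqref{vir}.

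So in the limit, \eqref{vir} holds with $p$, $\nu_\infty$ and $\rho_\infty$. The function $\by\mapsto\nu_\infty\big(p(\frac12|\cdot-\by|^2)\big)$ is affine, because $\nu_\infty$ annihilates quadratic polynomials. Call its gradient ${\bf e}$. Using \eqref{pot}, we obtain
\[
\frac1{2J_2}\,\nu_\infty\big((|\bx|^2-1)\,\bx\cdot X\big)+{\bf e}\cdot\int X\rd\rho_\infty=0\,.
\]
The choice $X=|\bx|^2{\bf e}-({\bf e}\cdot\bx)\bx$ gives $(1-\frac1d)|{\bf e}|^2=0$. As $X$ is arbitrary, it follows that $(|\bx|^2-1)\nu_\infty=0$. Thus $\nu_\infty$ acts on a test function only through its restriction to $S^{d-1}$.

As a distribution on the sphere, $\nu_\infty$ has vanishing modes $0,1,2$. Its mode $3$ vanishes by assumption. Therefore
\[
\cE_V[\nu_\infty]=\sum_{k\ge4}V_k(0,0)\,|\nu_\infty(\Phi_k)|^2\ge0\,,
\]
where $V_k(0,0)=\lim G_k(0,0)/\epsilon$. This contradicts \eqref{contr}.

An orthogonal map that preserves $F$ sends a centered minimizer to a centered minimizer with the same $F$, and so preserves it. The converse is clear from \eqref{mkF}. If $F=0$, the minimizer is therefore radial, which is impossible for $a>a_*$. For $d=2$, $F$ is a nonzero multiple of $\cos3(\phi-\phi_0)$ in the polar angle $\phi$. Its symmetry group is that of an equilateral triangle.
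\end{proof}

\section{Break of radial symmetry before the instability}

\begin{proof}[Proof of Theorem \ref{thm_jump}]
Here $\epsilon>1$ is fixed and $d\to\infty$. For $2\le\alpha\le\alpha_*$, the function $h$ satisfies {\bf (H3)} by Lemma \ref{lem_coef}. Along any such sequence, if $\rho\ne\sigma$ is a centered minimizer, then \eqref{low1} and \eqref{tau} give
\begin{equation}\label{Lm}
\Lambda\le Cm^2\to0\,.
\end{equation}
In particular, for large $d$ the shell is the only centered minimizer when $2\le\alpha\le3$, since $\alpha_*\to2+\epsilon>3$.

\emph{Step 1: the shell is not a minimizer at $\alpha=\alpha_*$.} Fix a unit vector ${\bf e}$, and evaluate $P_3,P_6$ at ${\bf e}\cdot\omega$. For bounded numbers $v_0,y$ and small $\eta>0$, let $\rho$ be the image of
\[
(1+\eta N_3P_3+\eta^2yN_6P_6)\,\sigma\qquad\text{under}\qquad\omega\mapsto\exp(\eta\kappa P_3+\eta^2v_0)\,\omega\,.
\]
Then $F=\eta P_3$, $m=\eta$, $v=\eta^2v_0$ and $m_6=\eta^2|y|$. All other $m_k$ with $k\ge1$ vanish. Also $\Theta=\theta_6y\eta^4$, where $\theta_6\to1$ is the coefficient of $P_6$ in $P_3^2$.

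For fixed large $d$, expand $h(z)$ to fourth order in $(u,u')$. The derivatives of order up to five have $\mu_d$-integrable bounds, so the error in the energy is $O_d(\eta^5)$. Only finitely many modes appear in this expansion. For $k\ge7$ we have $\av{u^i\Phi_k}=O_d(\eta^3)$, because the terms of order at most $2$ in $\eta$ involve only polynomials of degree at most $6$. Hence
\[
\cE[\rho]=\sum_{k\le6}\iint h_kP_k\rd\rho\rd\rho+O_d(\eta^5)\,.
\]

Choose $\eta=\eta(d)$ so small that $\rho$ is a localized probability measure and the last error is $o(\eta^4)$. We have $\|h_k\|_{C^4}\le C$ for $k\le6$, and $\cR\asymp\eta^4$. So Lemma \ref{lem_modes} and \eqref{QH}, with $\Lambda=0$, give
\[
\cE[\rho]-\cE[\sigma]=\eta^4\big(Lv_0^2+D_0(\kappa+v_0)^2-L\kappa^2y+A_6y^2+o(1)\big)\,.
\]
Take $v_0=-\kappa D_0/(L+D_0)$ and $y=L\kappa^2/(2A_6)$. The bracket becomes $\frac{LD_0\kappa^2}{L+D_0}(1-\Gamma)+o(1)$, which is negative by \eqref{Gamma}.

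\emph{Step 2: the transition happens only once.} Let $2\le\alpha<\tilde\alpha\le\alpha_*$, and suppose $\rho\ne\sigma$ is a centered minimizer for the exponent $\alpha$. We claim that $\sigma$ is not a minimizer for $\tilde\alpha$. Let $\tilde h$ be the function $h$ with exponent $\tilde\alpha$, and put
\[
H=h+\lambda\,\frac{h-\tilde h}{\tilde\alpha-\alpha},\qquad0<\lambda\le1\,.
\]
The derivative of \eqref{phi} in $\alpha$ is $O(s^{-1-\alpha}(1+|\log s|))$, and $\partial_\alpha h$ obeys the bounds in {\bf (H1)}. So $H$ is admissible, with constants and $k_0$ independent of $\lambda$. By \eqref{coef}, the coefficients in {\bf (H3)} change by $O(\lambda)$, and $B_0$ remains $0$. Fix $\lambda$ so small that $H$ satisfies {\bf (H3)}.

By \eqref{Lm}, $\alpha_*-\alpha\to0$. Hence the number $\Lambda$ belonging to $H$ equals $\lambda q'(\alpha_*)+o(1)\ge c$. Since $m\to0$, inequality \eqref{low1} gives $\cE_H[\rho]>\cE_H[\sigma]$. On the other hand, $\cE_h[\rho]\le\cE_h[\sigma]$. By the definition of $H$, these two inequalities imply $\cE_{\tilde h}[\rho]<\cE_{\tilde h}[\sigma]$, as claimed.

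\emph{Step 3: conclusion.} For large $d$ and $2\le\alpha\le\alpha_*$, all centered minimizers are supported in $\{|u|\le1\}$, by Lemma \ref{lem_loc}. So the set of $\alpha\in[2,\alpha_*]$ for which $\sigma$ is a minimizer is closed. Let $\alpha_c$ be its largest element, and let $a_c=2\alpha_c$. Then $3\le\alpha_c<\alpha_*$ by Step 1. By Step 2, $\sigma$ is the only centered minimizer for $2\le\alpha<\alpha_c$. By Proposition \ref{prop_rad}, there is no radial minimizer for $\alpha>\alpha_c$.

Suppose that, for infinitely many $d$, $\sigma$ is the only centered minimizer at $\alpha_c$. Fix such a $d$ and let $\alpha\downarrow\alpha_c$. By compactness and lower semicontinuity, the centered minimizers converge weakly to $\sigma$. So $m\to0$, while $\Lambda$ tends to a positive limit. We can therefore choose $\alpha\in(\alpha_c,\alpha_*)$ and a centered minimizer with $m^2\le\Lambda/d$. As $d\to\infty$, this contradicts \eqref{Lm}. Hence there is a second centered minimizer at $\alpha_c$ for all large $d$. It is not radial, by Proposition \ref{prop_rad}.
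\end{proof}

\begin{thebibliography}{BKSUB15}

\bibitem[AH12]{AH12} K.~Atkinson and W.~Han. \emph{Spherical Harmonics and Approximations on the Unit Sphere: An Introduction}. Lecture Notes in Mathematics 2044, Springer, 2012.

\bibitem[BCH20]{BCHC} A.~Burchard, R.~Choksi and E.~Hess-Childs. On the strong attraction limit for a class of nonlocal interaction energies. \emph{Nonlinear Anal.} 198, 2020. arXiv:1911.02539.

\bibitem[BCLR13]{BCLR13} D.~Balagu\'e, J.~A.~Carrillo, T.~Laurent and G.~Raoul. Dimensionality of local minimizers of the interaction energy. \emph{Arch. Ration. Mech. Anal.} 209:1055--1088, 2013.

\bibitem[BKSUB15]{BKSUB} A.~L.~Bertozzi, T.~Kolokolnikov, H.~Sun, D.~Uminsky and J.~von Brecht. Ring patterns and their bifurcations in a nonlocal model of biological swarms. \emph{Commun. Math. Sci.} 13:955--985, 2015.

\bibitem[BUKB12]{BUKB} J.~H.~von Brecht, D.~Uminsky, T.~Kolokolnikov and A.~L.~Bertozzi. Predicting pattern formation in particle interactions. \emph{Math. Models Methods Appl. Sci.} 22, 2012.

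\bibitem[CCP15]{CCP15} J.~A.~Ca\~nizo, J.~A.~Carrillo and F.~S.~Patacchini. Existence of compactly supported global minimisers for the interaction energy. \emph{Arch. Ration. Mech. Anal.} 217:1197--1217, 2015.

\bibitem[CFP17]{CFP17} J.~A.~Carrillo, A.~Figalli and F.~S.~Patacchini. Geometry of minimizers for the interaction energy with mildly repulsive potentials. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34:1299--1308, 2017.

\bibitem[CS23]{CS23} J.~A.~Carrillo and R.~Shu. From radial symmetry to fractal behavior of aggregation equilibria for repulsive-attractive potentials. \emph{Calc. Var. Partial Differential Equations} 62, 2023. arXiv:2107.05079.

\bibitem[DLM22]{DLM1} C.~Davies, T.~Lim and R.~J.~McCann. Classifying minimum energy states for interacting particles: spherical shells. \emph{SIAM J. Appl. Math.} 82, 2022. arXiv:2107.11718.

\bibitem[DLM23]{DLM2} C.~Davies, T.~Lim and R.~J.~McCann. Classifying minimum energy states for interacting particles: regular simplices. \emph{Comm. Math. Phys.} 399, 2023. arXiv:2109.07091.

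\bibitem[FM25]{FM} R.~L.~Frank and R.~W.~Matzke. Minimizers for an aggregation model with attractive-repulsive interaction. \emph{Arch. Ration. Mech. Anal.} 249, 2025. arXiv:2307.13769.

\bibitem[KSUB11]{KSUB} T.~Kolokolnikov, H.~Sun, D.~Uminsky and A.~L.~Bertozzi. Stability of ring patterns arising from two-dimensional particle interactions. \emph{Phys. Rev. E} 84:015203, 2011.

\bibitem[Lop19]{Lop19} O.~Lopes. Uniqueness and radial symmetry of minimizers for a nonlocal variational problem. \emph{Commun. Pure Appl. Anal.} 18:2265--2282, 2019.

\bibitem[Sch42]{Sch42} I.~J.~Schoenberg. Positive definite functions on spheres. \emph{Duke Math. J.} 9:96--108, 1942.

\bibitem[Shu24]{Shu24} R.~Shu. Break of radial symmetry for a class of attractive-repulsive interaction energy minimizers. arXiv:2412.20248, 2024.

\bibitem[SST15]{SST15} R.~Simione, D.~Slep\v{c}ev and I.~Topaloglu. Existence of ground states of nonlocal-interaction energies. \emph{J. Stat. Phys.} 159:972--986, 2015.

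\end{thebibliography}

\end{document}
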